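\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mad}{{\rm mad}}

\begin{document}

\title{Mapping sparse oriented graphs to $QR_7$:\\ planar graphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The oriented chromatic number of an oriented graph is the least order of an oriented graph to which it has a homomorphism. Its maximum over planar graphs of girth at least $6$ was known to lie between $7$ (Marshall, 2013) and $11$ (Borodin, Kostochka, Ne\v{s}et\v{r}il, Raspaud and Sopena, 1999). We prove that it is $7$.

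More generally, an oriented graph maps to the Paley tournament $QR_7$ whenever each of its subgraphs with $n\geq 1$ vertices has at most $\frac{3}{2}(n-1)$ arcs. The proof carries the switching and list-coloring technique of signed graphs over to the group $\Z_7$, where switching allows us to contract any part that is already colored. The same argument lowers from $12$ to $9$ the upper bound on the chromatic number of $2$-edge-colored planar graphs of girth at least $6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{oriented graph} is obtained from a finite simple graph by giving each edge a direction. A \emph{homomorphism} of an oriented graph $G$ to an oriented graph $H$ is a mapping $\phi:V(G)\to V(H)$ that sends each arc $uv$ to an arc $\phi(u)\phi(v)$. If one exists, we write $G\to H$ and say that $G$ \emph{maps to} $H$. The \emph{oriented chromatic number} $\chi_o(G)$ is the least number of vertices of such an $H$. The girth and the maximum average degree $\mad(G)$ of $G$ are those of its underlying graph.

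Let $\PP_g$ be the class of oriented planar graphs of girth at least $g$, and let $\chi_o(\PP_g)$ be the maximum of $\chi_o$ over this class. Raspaud and Sopena \cite{RS94} showed that $\chi_o(\PP_3)\leq 80$, and determining the numbers $\chi_o(\PP_g)$ has since been a central problem on oriented coloring; see the survey \cite{S16}. The answer is known for large girth: $\chi_o(\PP_g)=5$ for $g\geq 12$ \cite{BIK07}. For small girth there are the upper bounds
\[
\chi_o(\PP_4)\leq 40 \ \cite{OP14},\qquad \chi_o(\PP_5)\leq 16 \ \cite{P09},\qquad \chi_o(\PP_6)\leq 11 \ \cite{BKNRS99},\qquad \chi_o(\PP_7)\leq 7 \ \cite{BI05}.
\]
In the other direction, Marshall proved the following.

\begin{theorem}{\em \cite{M13}}\label{thm:Marshall}
There is an oriented planar graph of girth $6$ whose oriented chromatic number is at least $7$.
\end{theorem}

To our knowledge, neither bound for girth $6$ has been improved since, which leaves this question.

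\begin{problem}\label{prob:main}
What is the value of $\chi_o(\PP_6)$, known to lie in $\{7,8,9,10,11\}$?
\end{problem}

We solve Problem~\ref{prob:main} in this work.

\subsection{Switching and lists}\label{sec:idea}

Our starting point is the proof, by Naserasr, \v{S}krekovski, Wang and Xu \cite{NSWX21}, that signed graphs of maximum average degree less than $\frac{14}{5}$ map to the signed graph $(K_6,M)$. They recast the problem as list coloring and use the fact that switching changes the lists but not their shape. They then count the colors forbidden across an edge and across a path of length $2$, and finish by discharging. We follow this plan and meet the same troublesome vertices: $3$-vertices with one neighbor of degree $2$, and $4$-vertices with three such neighbors.

Homomorphisms to a fixed tournament are not invariant under switching. We therefore enlarge the problem until it is invariant, by letting each edge carry an arbitrary translate of its list of allowed color differences. The benefit is that any coloring of a subgraph can be switched to the zero coloring, after which the subgraph can be contracted to a single vertex. This makes the potential method of Kostochka and Yancey \cite{KY14} available, and it takes the place of the long reducible paths of \cite{NSWX21}.

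Three further ingredients have precedents. Switching over a group is the basic operation on gain graphs \cite{Z89}, and translated constraints are the subject of group coloring \cite{JLPT92}. Induction over all translates is also used for flows in planar graphs, for example by Cranston and Li \cite{CL20}. Reductions that delete vertices and add an arc are used to color subcubic graphs with $QR_7$ in \cite{DMS19}.

\section{Homomorphism to $QR_7$}\label{sec:main}

Let $Q=\{1,2,4\}$ be the set of nonzero squares of $\Z_7$, so that $-Q=\{3,5,6\}$. The \emph{Paley tournament} $QR_7$ has vertex set $\Z_7$, and $xy$ is an arc when $y-x\in Q$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be an oriented graph. If $2|E(H)|\leq 3|V(H)|-3$ for every nonempty subgraph $H$ of $G$, then $G\to QR_7$.
\end{theorem}

By Euler's formula the hypothesis holds for planar graphs of girth at least $6$. Together with Theorem~\ref{thm:Marshall}, this answers Problem~\ref{prob:main}.

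\begin{theorem}\label{thm:planar}
Every oriented planar graph of girth at least $6$ maps to $QR_7$. Consequently, $\chi_o(\PP_6)=7$.
\end{theorem}

The upper bound is proved here in full and without a computer. Theorem~\ref{thm:Marshall} is needed only for the lower bound.

Section~\ref{sec:pre} sets up the enlarged problem, and Section~\ref{sec:lists} gives the rules for extending a coloring to one more vertex. Theorem~\ref{thm:main} is proved in Section~\ref{sec:QR7}. Section~\ref{sec:SP9} treats $2$-edge-colored graphs. Section~\ref{sec:tight} contains examples and the applications to planar graphs, including the proof of Theorem~\ref{thm:planar}.

\section{Preliminary}\label{sec:pre}

Call a subset of $\Z_7$ \emph{hard} if it is a translate of $Q$ or of $-Q$, and \emph{soft} if it omits exactly one element. Each of the two families is closed under translation and negation.

A \emph{list graph} is a finite loopless multigraph in which each edge $e$, with ends $u$ and $v$, has a hard or soft list $L_e(u,v)$, with the convention $L_e(v,u)=-L_e(u,v)$. The edge is called hard or soft according to its list. A \emph{coloring} is a mapping $\phi$ of the vertices to $\Z_7$ such that
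\[
\phi(v)-\phi(u)\in L_e(u,v)\qquad\text{for every edge $e$ with ends $u$ and $v$}.
\]
Adding a constant to a coloring gives another coloring. An oriented graph becomes a list graph when each arc $e=uv$ is given the list $L_e(u,v)=Q$. Its colorings are then exactly its homomorphisms to $QR_7$.

To \emph{switch at $v$ by $t\in\Z_7$} is to replace $L_e(u,v)$ by $L_e(u,v)+t$ for every edge $e=uv$ incident with $v$. Hard edges stay hard and soft edges stay soft.

\begin{observation}\label{obs:switch}
Adding $t$ to the color of $v$ is a bijection from the colorings of a list graph to the colorings of the list graph obtained by switching at $v$ by $t$.
\end{observation}

\subsection{Potential and contraction}

A hard edge has \emph{weight} $2$ and a soft edge has weight $1$. Let $X$ and $Y$ be sets of vertices of a list graph $G$. We write $w(X)$ for the total weight of the edges of $G[X]$. If $X$ and $Y$ are disjoint, $w(X,Y)$ is the total weight of the edges between them. The \emph{potential} of $X$ is
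\[
\rho(X)=3|X|-w(X).
\]
We call $G$ \emph{sparse} if $\rho(X)\geq 3$ for every nonempty $X$. Potentials are not affected by switching, and induced subgraphs of a sparse list graph are sparse. Counting vertices and edges gives
\begin{equation}\label{eq:submod}
\rho(X\cup Y)+\rho(X\cap Y)+w(X\setminus Y,\,Y\setminus X)=\rho(X)+\rho(Y).
\end{equation}

Let $X$ be nonempty and let $\phi$ be a coloring of $G[X]$. Switch at each $u\in X$ by $-\phi(u)$, so that the zero mapping becomes a coloring of $G[X]$. Then delete the edges of $G[X]$ and identify the vertices of $X$ into one vertex $x$. All other edges are kept with their lists, even if they become parallel. We denote the resulting list graph by $G/\phi$.

\begin{lemma}\label{lem:contract}
Let $G$, $X$ and $\phi$ be as above.
\begin{enumerate}[label=(\arabic*)]
\item If $G/\phi$ is colorable, then $\phi$ extends to a coloring of $G$.
\item If $G$ is sparse and $\rho(Y)\geq \rho(X)$ for every $Y\supseteq X$, then $G/\phi$ is sparse.
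\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a coloring of $G/\phi$ and add a constant so that $x$ has color $0$. Giving color $0$ to all of $X$ yields a coloring of the switched graph. Undoing the switchings yields a coloring of $G$ that agrees with $\phi$ on $X$.

(2) A set that avoids $x$ has the same potential in $G/\phi$ as in $G$. A set $Z$ that contains $x$ has potential $\rho(Y)-\rho(X)+3\geq 3$ in $G/\phi$, where $Y=(Z\setminus\{x\})\cup X$.
\end{proof}

\section{Extending a coloring to one vertex}\label{sec:lists}

Throughout this section, $S$ denotes either $Q$ or $-Q$.

\begin{lemma}\label{lem:intersect}
Let $\alpha,\beta\in\Z_7$.
\begin{enumerate}[label=(\arabic*)]
\item The set $(\alpha+S)\cap(\beta+S)$ has three elements if $\alpha=\beta$, and one element otherwise.
\item The set $(\alpha+S)\cap(\beta-S)$ is empty if $\alpha=\beta$, has one element if $\beta-\alpha\in S$, and has two elements if $\beta-\alpha\in -S$.
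\end{enumerate}
\end{lemma}

\begin{proof}
After negating all colors if necessary, we may assume $S=Q$. The two sets count the ways of writing $\beta-\alpha$ as $s-s'$ and as $s+s'$, respectively, with $s,s'\in Q$. The differences of distinct elements of $Q$ are $\pm1,\pm2,\pm3$, each occurring once. The sums $1+1$, $2+2$, $4+4$ give each element of $Q$ once. The sums $1+2$, $1+4$, $2+4$, taken in both orders, give each element of $-Q$ twice.
\end{proof}

Suppose that all neighbors of a vertex $v$ are colored. After suitable switchings, a hard edge from a neighbor of color $\alpha$ confines $v$ to $\alpha+Q$ or to $\alpha-Q$, and a soft edge from a neighbor of color $\gamma$ forbids $\gamma$. The next lemma covers the cases that we need.

\begin{lemma}\label{lem:extend}
Each of the following sets of colors is nonempty under the stated condition.
\begin{enumerate}[label=(\arabic*)]
\item\label{ext:20} $(\alpha+S)\cap(\beta+S')$, where $S'\in\{S,-S\}$, if $\alpha\neq\beta$.
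\item\label{ext:21opp} $\big((\alpha+S)\cap(\beta-S)\big)\setminus\{\gamma\}$, if $\beta-\alpha\in -S$.
\item\label{ext:21same} $\big((\alpha+S)\cap(\beta+S)\big)\setminus\{\gamma\}$, if $\gamma-\alpha\notin S$, or $\gamma-\beta\notin S$, or $\alpha=\beta$.
\item\label{ext:13} $(\alpha+S)\setminus\{\gamma_1,\gamma_2,\gamma_3\}$, if $\gamma_1-\alpha\notin S$, or $\gamma_2-\alpha\notin S$, or $\gamma_1=\gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items \ref{ext:20} and \ref{ext:21opp} are immediate from Lemma~\ref{lem:intersect}. In \ref{ext:21same}, the intersection is always nonempty. Under either of the first two conditions it does not contain $\gamma$, and under the third it has three elements. In \ref{ext:13}, each condition ensures that at most two of the three elements of $\alpha+S$ are removed.
\end{proof}

The conditions in \ref{ext:21same} and \ref{ext:13} have the same form. We will obtain both from a single lemma, Lemma~\ref{lem:three}.

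\section{Mapping sparse list graphs to $QR_7$}\label{sec:QR7}

An oriented graph satisfies the hypothesis of Theorem~\ref{thm:main} exactly when it is sparse as a list graph. Thus Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:list}
Every sparse list graph is colorable.
\end{theorem}

For the rest of this section, $G$ is a counterexample to Theorem~\ref{thm:list} with the fewest vertices, and $V=V(G)$. Any switching of $G$ is again such a counterexample.

We have $|V|\geq 3$. Indeed, the edges of a sparse list graph on two vertices have total weight at most $3$. So they forbid at most $4+1$ of the seven color differences.

\subsection{Sets of small potential}

\begin{lemma}\label{lem:gap}
If $X\subsetneq V$ and $|X|\geq 2$, then $\rho(X)\geq 4$. In particular, no edge is parallel to a hard edge, and no three soft edges are parallel.
\end{lemma}

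\begin{proof}
Suppose that $\rho(X)=3$. By minimality, $G[X]$ has a coloring $\phi$. By Lemma~\ref{lem:contract}~(2), $G/\phi$ is sparse. It has fewer vertices than $G$, so it is colorable, and by Lemma~\ref{lem:contract}~(1) so is $G$. This is a contradiction.

As $|V|\geq 3$, the bound applies to every pair of vertices. Hence the edges joining any pair have total weight at most $2$.
\end{proof}

We call a set $X\subsetneq V$ \emph{tight} if $\rho(X)=4$.

\begin{lemma}\label{lem:two}
Let $X\subsetneq V$, and let $y,z\in X$ be distinct. As $\phi$ ranges over the colorings of $G[X]$, the difference $\phi(y)-\phi(z)$ takes at least two values.
\end{lemma}

\begin{proof}
By minimality the difference takes some value $\delta$. Add to $G[X]$ a soft edge $zy$ that forbids $\delta$. This lowers by $1$ the potential of the sets containing both $y$ and $z$, and changes no other potential. By Lemma~\ref{lem:gap} the new list graph is sparse. It is therefore colorable by minimality, which gives a second value.
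\end{proof}

\begin{lemma}\label{lem:arc}
Let $v,y,z$ be distinct vertices and let $D$ be a hard list. Then either $G-v$ has a coloring $\phi$ with $\phi(y)-\phi(z)\in D$, or some tight subset of $V\setminus\{v\}$ contains both $y$ and $z$.
\end{lemma}

\begin{proof}
Suppose that no such tight set exists. By Lemma~\ref{lem:gap}, every subset of $V\setminus\{v\}$ containing $y$ and $z$ then has potential at least $5$. So adding to $G-v$ a hard edge $e$ with $L_e(z,y)=D$ gives a sparse list graph. It is colorable by minimality.
\end{proof}

The next lemma is the main step. When tight sets prevent us from adding either of two edges, we color these sets and contract them instead.

\begin{lemma}\label{lem:three}
Let $v,z,y_1,y_2$ be distinct vertices, and let $S\in\{Q,-Q\}$. Assume that $\rho(Y)\geq 5$ whenever $\{z,y_1,y_2\}\subseteq Y\subseteq V\setminus\{v\}$. Then $G-v$ has a coloring $\phi$ such that
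\begin{equation}\label{eq:good}
\phi(y_1)-\phi(z)\notin S,\quad\text{or}\quad \phi(y_2)-\phi(z)\notin S,\quad\text{or}\quad \phi(y_1)=\phi(y_2).
\end{equation}
\end{lemma}

\begin{proof}
For $i=1,2$, apply Lemma~\ref{lem:arc} to $v,y_i,z$ with $D=-S$. Since $-S$ is disjoint from $S$, we are done if either application returns a coloring. So we may assume that there are tight sets $X_1,X_2\subseteq V\setminus\{v\}$ with $z,y_i\in X_i$.

Put $X=X_1\cup X_2$. By \eqref{eq:submod},
\[
\rho(X)+\rho(X_1\cap X_2)+w(X_1\setminus X_2,\,X_2\setminus X_1)=8.
\]
The first term is at least $5$ by assumption. The second is at least $3$, since $z\in X_1\cap X_2$. Hence the three terms are $5$, $3$ and $0$. By Lemma~\ref{lem:gap}, $X_1\cap X_2=\{z\}$. As the third term is $0$, every edge of $G[X]$ lies in $G[X_1]$ or in $G[X_2]$. Therefore any coloring of $G[X_1]$ and any coloring of $G[X_2]$, once translated to agree at $z$, combine into a coloring of $G[X]$.

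Let $\Delta_i$ be the set of values of $\phi(y_i)-\phi(z)$ over the colorings $\phi$ of $G[X_i]$. By Lemma~\ref{lem:two}, $|\Delta_i|\geq 2$. Either one of $\Delta_1,\Delta_2$ has an element outside $S$, or both are contained in $S$. In the latter case they have a common element, since $|S|=3$. In both cases $G[X]$ has a coloring $\phi$ that satisfies \eqref{eq:good}.

Finally, $\rho(Y)\geq 5=\rho(X)$ whenever $X\subseteq Y\subseteq V\setminus\{v\}$. By Lemma~\ref{lem:contract}~(2), applied to $G-v$, the list graph $(G-v)/\phi$ is sparse. It is colorable by minimality, so $\phi$ extends to $G-v$ by Lemma~\ref{lem:contract}~(1).
\end{proof}

\subsection{Reducible configurations}

An \emph{$(h,s)$-vertex} is a vertex incident with exactly $h$ hard edges and $s$ soft edges. Its \emph{weighted degree} is $2h+s$.

\begin{lemma}\label{lem:easy}
The graph $G$ has no $(0,s)$-vertex with $s\leq 5$, no $(1,s)$-vertex with $s\leq 2$, and no $(2,0)$-vertex.
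\end{lemma}

\begin{proof}
Let $v$ be such a vertex. In the first two cases, color $G-v$ by minimality. At least $7-5$ colors, respectively $3-2$ colors, remain available for $v$.

Now let $v$ be a $(2,0)$-vertex. Its neighbors $a$ and $b$ are distinct by Lemma~\ref{lem:gap}. Switching at $a$ and at $b$, we may assume that the edges at $v$ require
\[
\phi(v)\in(\phi(a)+S)\cap(\phi(b)+S'),\qquad\text{where } S,S'\in\{Q,-Q\}.
\]
By Lemma~\ref{lem:two}, $G-v$ has a coloring with $\phi(a)\neq\phi(b)$. It extends to $v$ by Lemma~\ref{lem:extend}~\ref{ext:20}.
\end{proof}

The only other vertices of weighted degree at most $5$ are $(2,1)$-vertices and $(1,3)$-vertices. For both we use the following bound.

\begin{lemma}\label{lem:five}
Let $v$ have weighted degree $5$. If $Y\subseteq V\setminus\{v\}$ and $w(\{v\},Y)\geq 4$, then $\rho(Y)\geq 5$.
\end{lemma}

\begin{proof}
If $Y=V\setminus\{v\}$, then $\rho(Y)=\rho(V)-3+5\geq 5$. Otherwise Lemma~\ref{lem:gap} applies to $Y\cup\{v\}$ and gives $4\leq\rho(Y\cup\{v\})\leq\rho(Y)+3-4$.
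\end{proof}

\begin{lemma}\label{lem:21}
The graph $G$ has no $(2,1)$-vertex.
\end{lemma}

\begin{proof}
Suppose that $v$ is joined to $a$ and $b$ by hard edges and to $c$ by a soft edge. By Lemma~\ref{lem:gap}, the vertices $a,b,c$ are distinct. Switching at each of them, we may assume that the edges at $v$ require
\[
\phi(v)\in\phi(a)+S,\qquad \phi(v)\in\phi(b)+S',\qquad \phi(v)\neq\phi(c),
\]
where $S,S'\in\{Q,-Q\}$. By Lemma~\ref{lem:five}, every subset of $V\setminus\{v\}$ that contains $a$ and $b$ has potential at least $5$.

\medskip\noindent
{\bfseries Case 1:} $S'=-S$. No tight subset of $V\setminus\{v\}$ contains both $a$ and $b$. So by Lemma~\ref{lem:arc}, $G-v$ has a coloring with $\phi(b)-\phi(a)\in -S$. It extends to $v$ by Lemma~\ref{lem:extend}~\ref{ext:21opp}.

\medskip\noindent
{\bfseries Case 2:} $S'=S$. Apply Lemma~\ref{lem:three} with $z=c$, $y_1=a$, $y_2=b$, and with $-S$ in place of $S$. We obtain a coloring of $G-v$ in which $\phi(c)-\phi(a)\notin S$, or $\phi(c)-\phi(b)\notin S$, or $\phi(a)=\phi(b)$. It extends to $v$ by Lemma~\ref{lem:extend}~\ref{ext:21same}.
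\end{proof}

\begin{lemma}\label{lem:13}
The graph $G$ has no $(1,3)$-vertex.
\end{lemma}

\begin{proof}
Suppose that $v$ is a $(1,3)$-vertex, and let $va$ be its hard edge. By Lemma~\ref{lem:gap}, no soft edge joins $v$ to $a$, and the three soft edges at $v$ are not all parallel. So two of them have distinct other ends $c_1$ and $c_2$. Switching at $a$, $c_1$ and $c_2$, we may assume that the hard edge and these two soft edges require
\[
\phi(v)\in\phi(a)+S,\qquad \phi(v)\neq\phi(c_1),\qquad \phi(v)\neq\phi(c_2),
\]
where $S\in\{Q,-Q\}$. Under any coloring of $G-v$, the remaining soft edge forbids a single color $\gamma_3$ at $v$.

By Lemma~\ref{lem:five}, every subset of $V\setminus\{v\}$ that contains $a$, $c_1$ and $c_2$ has potential at least $5$. Apply Lemma~\ref{lem:three} with $z=a$, $y_1=c_1$ and $y_2=c_2$. The resulting coloring of $G-v$ extends to $v$ by Lemma~\ref{lem:extend}~\ref{ext:13}.
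\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Give each vertex of $G$ a charge of $3$, and each edge a charge equal to minus its weight. The total charge is $\rho(V)\geq 3$. We use one rule.

\medskip
{\bfseries Discharging rule:} Each edge passes half of its charge to each of its ends.
\medskip

After discharging, every edge has charge $0$, and an $(h,s)$-vertex has charge $3-\frac12(2h+s)$. By Lemmas~\ref{lem:easy}, \ref{lem:21} and~\ref{lem:13}, every vertex satisfies $2h+s\geq 6$. So the total charge is at most $0$, a contradiction.
\end{proof}

\section{Mapping $2$-edge-colored graphs to $SP_9$}\label{sec:SP9}

A \emph{$2$-edge-colored graph} is a simple graph whose edges are each positive or negative. Its homomorphisms must preserve the sign of every edge. Its chromatic number is the least order of a $2$-edge-colored graph to which it maps. For planar graphs of girth at least $6$, the best upper bound known to us is $12$, due to Montassier, Ochem, Pinlou, Raspaud and Sopena \cite{MOPRS10}.

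Let $P$ be the set of nonzero squares of $\F_9$, and let $N$ be the set of nonsquares. Each has four elements and is closed under negation. The graph $SP_9$ is the complete graph on $\F_9$ in which $xy$ is positive if $y-x\in P$ and negative if $y-x\in N$.

\begin{theorem}\label{thm:SP9}
Let $G$ be a $2$-edge-colored graph. If $2|E(H)|\leq 3|V(H)|-3$ for every nonempty subgraph $H$ of $G$, then $G$ maps to $SP_9$.
\end{theorem}

\begin{proof}
Define list graphs as in Section~\ref{sec:pre}, but over the additive group of $\F_9$. The hard lists are now the translates of $P$ and of $N$. It suffices to show that every sparse list graph is colorable, so take a counterexample $G$ with the fewest vertices.

On two vertices at most $5+1$ of the nine differences are forbidden, so $|V(G)|\geq 3$. The proofs of Lemmas~\ref{lem:contract}, \ref{lem:gap}, \ref{lem:two}, \ref{lem:arc} and~\ref{lem:five} use nothing else about the lists beyond their closure under translation and negation. These lemmas therefore hold here too.

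The positive edges of $SP_9$ form a strongly regular graph with parameters $(9,4,1,2)$, and so do the negative edges. Hence, for $\alpha\neq\beta$ and $\{S,T\}=\{P,N\}$,
\begin{equation}\label{eq:SP9}
|(\alpha+S)\cap(\beta+T)|=2,\qquad
|(\alpha+S)\cap(\beta+S)|=\begin{cases}1&\text{if }\beta-\alpha\in S,\\ 2&\text{if }\beta-\alpha\in T.\end{cases}
\end{equation}

Since the potential of $V(G)$ is positive, there is an $(h,s)$-vertex $v$ with $2h+s\leq 5$. If $h\leq 1$, then any coloring of $G-v$ leaves at least $9-5$ or $4-3$ colors for $v$. So $h=2$ and $s\leq 1$. Let $a$ and $b$ be the other ends of the hard edges at $v$; they are distinct by Lemma~\ref{lem:gap}. After switching, these edges require $\phi(v)\in(\phi(a)+S)\cap(\phi(b)+S')$ with $S,S'\in\{P,N\}$. Let $T$ be the member of $\{P,N\}$ other than $S$.

If $s=0$, Lemma~\ref{lem:two} gives a coloring of $G-v$ with $\phi(a)\neq\phi(b)$, and it extends to $v$ by \eqref{eq:SP9}. If $s=1$, Lemmas~\ref{lem:five} and~\ref{lem:arc} give a coloring of $G-v$ with $\phi(b)-\phi(a)\in T$. By \eqref{eq:SP9} the hard edges then leave two colors for $v$, and the soft edge forbids at most one of them. In both cases $G$ is colorable, a contradiction.
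\end{proof}

\section{Tightness and planarity}\label{sec:tight}

\subsection{Tightness and examples}

In Theorem~\ref{thm:list}, the bound $\rho(X)\geq 3$ cannot be lowered to $\rho(X)\geq 2$. Two vertices joined by two edges with lists $Q$ and $-Q$ have potential $2$ and admit no coloring.

For oriented graphs, the hypothesis of Theorem~\ref{thm:main} cannot be weakened to $\mad(G)<3$. The example below is one of the obstructions considered in \cite{DMS19}.

\begin{proposition}
There is an oriented graph of maximum average degree $\frac{14}{5}$ that does not map to $QR_7$.
\end{proposition}

\begin{proof}
Take the vertices $u,v,x,y,z$ and the arcs $ux$, $uy$, $vx$, $vy$, $xy$, $uz$, $zv$. The underlying graph is $K_4$ with one edge subdivided, so its maximum average degree is $\frac{14}{5}$. In a homomorphism $\phi$ to $QR_7$, the colors $\phi(x)$ and $\phi(y)$ are distinct elements of $(\phi(u)+Q)\cap(\phi(v)+Q)$. By Lemma~\ref{lem:intersect}~(1), $\phi(u)=\phi(v)$. By Lemma~\ref{lem:intersect}~(2), there is then no color for $z$.
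\end{proof}

Large girth removes the need for the additive constant.

\begin{corollary}\label{cor:mad}
Let $\varepsilon>0$. Every oriented graph $G$ with $\mad(G)\leq 3-\varepsilon$ and girth greater than $2/\varepsilon$ maps to $QR_7$.
\end{corollary}

\begin{proof}
Suppose that a subgraph with $n\geq 1$ vertices and $m$ arcs has $2m\geq 3n-2$. Since $2m\leq(3-\varepsilon)n$, we get $n\leq 2/\varepsilon$. The subgraph is then a forest, so $2m\leq 2n-2$, a contradiction. Thus Theorem~\ref{thm:main} applies.
\end{proof}

The density in Theorem~\ref{thm:main} cannot be increased by much. Replace each edge of $K_8$ by a directed path of length $2$. The result has girth $6$ and maximum average degree $\frac{28}{9}$, and its eight branch vertices must receive distinct colors.

\subsection{Application to planar graphs}

Let $H$ be a connected graph of girth at least $6$ with $n$ vertices and $m$ edges. If $H$ is a tree, then $3n-2m=n+2\geq 3$. If $H$ contains a cycle, Euler's formula gives $3n-2m\geq 6$ when $H$ is planar, and $3n-2m\geq 3$ when $H$ embeds in the projective plane. The quantity $3n-2m$ is additive over components. So the hypothesis of Theorems~\ref{thm:main} and~\ref{thm:SP9} holds on both surfaces.

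\begin{corollary}\label{cor:surfaces}
Let $G$ be a planar or projective-planar graph of girth at least $6$. Then every orientation of $G$ maps to $QR_7$, and every $2$-edge-coloring of $G$ maps to $SP_9$.
\end{corollary}

Corollary~\ref{cor:surfaces} and Theorem~\ref{thm:Marshall} together prove Theorem~\ref{thm:planar}.

In the plane there is potential to spare, and it can be used to extend precolorings.

\begin{corollary}
Let $G\in\PP_6$, and let $H\subseteq G$ be a $6$-cycle or a path with at most three edges. Then every homomorphism $\phi$ of $H$ to $QR_7$ extends to $G$.
\end{corollary}

\begin{proof}
By the girth condition, $H$ is induced. Put $X=V(H)$, so that $\rho(X)\leq 6$, and let $Y\supseteq X$. If $G[Y]$ contains a cycle, then $\rho(Y)\geq 6$. Otherwise $H$ is a path and $\rho(Y)\geq |Y|+2\geq |X|+2=\rho(X)$. In both cases $\rho(Y)\geq\rho(X)$. The claim follows from Lemma~\ref{lem:contract} and Theorem~\ref{thm:list}.
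\end{proof}

A flow in an abelian group is \emph{antisymmetric} if no two of its values, equal or not, sum to zero \cite{NR99}. The dual of a $6$-edge-connected plane graph has girth at least $6$. The color differences of a homomorphism of the dual to $QR_7$ form a flow on the original graph. Thus Theorem~\ref{thm:planar} has the following consequence.

\begin{corollary}
Every orientation of a $6$-edge-connected planar graph has a $\Z_7$-flow with all values in $\{1,2,4\}$. In particular, it has an antisymmetric $\Z_7$-flow.
\end{corollary}

We close with the next case. Every planar graph of girth at least $5$ with $n\geq 1$ vertices and $m$ edges satisfies $3m\leq 5n-5$. The natural target at this density is the Paley tournament $QR_{11}$. Our reductions do not apply as they stand, because a vertex with three hard edges would then have positive charge.

\begin{problem}
Let $G$ be an oriented graph with $3|E(H)|\leq 5|V(H)|-5$ for every nonempty subgraph $H$. Does $G$ map to $QR_{11}$?
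\end{problem}

A positive answer would give $\chi_o(\PP_5)\leq 11$.

\medskip
\noindent\emph{Correction to an attribution.} The first author of \cite{MOPRS10}, cited in Section~\ref{sec:SP9}, is Montejano, as listed in the bibliography.

\end{document}
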